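\documentclass[12pt]{article}
\usepackage{natbib,amsmath,amsthm,amssymb}
\usepackage[nohead,margin=1.1in]{geometry}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cs}{\mathcal S_{y|f}}
\newcommand{\hV}{\widehat V}
\newcommand{\hP}{\widehat P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Short Consistency Proof for Sufficient Forecasting with Directional Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of \citet{lxyy}, on the convergence rate of directional regression applied to $K$ principal component factors extracted from $p$ predictors over $T$ periods. The proof estimates no loadings and uses no invariance result. It shows instead that the sample kernel nearly commutes with the projection onto the central subspace. Once the estimated factors are aligned with the true ones, the error is $O_P(K^{1/2}p^{-1/2}+KT^{-1/2})$, which sharpens the original bound $O_P(K^{3/2}p^{-1/2}+KT^{-1/2})$. If only signs are aligned, we obtain the original bound under a separation of eigenvalues, and an example shows that separation cannot be omitted in that case.
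\end{abstract}

\section{Introduction}

Since \citet{sw}, a standard way to forecast from a large panel has been to summarize it by a few principal components. To accommodate a nonlinear forecast function, \citet{fxy} studied the model
\begin{align}
y_{t+1}&=g(\phi_1'f_t,\ldots,\phi_L'f_t,\epsilon_{t+1}),\label{eq:y}\\
x_t&=Bf_t+u_t,\qquad t=1,\ldots,T.\label{eq:x}
\end{align}
Only the target $y_{t+1}$ and the predictor $x_t\in\mathbb R^p$ are observed. The factor $f_t$ lies in $\mathbb R^K$, the matrix $B=(b_1,\ldots,b_p)'$ holds the loadings, and $u_t$ and $\epsilon_{t+1}$ are errors. The aim is to estimate the central subspace $\cs$, with orthonormal basis $\phi_1,\ldots,\phi_L$. We write $P$ for the orthogonal projection onto $\cs$, and $Q=I_K-P$.

\citet{fxy} applied sliced inverse regression \citep{li} to the estimated factors, and \citet{yyx} let $K$ grow. As first inverse moments can miss symmetric effects, \citet{lxyy} used directional regression \citep{lw}. Their main result, Theorem 2, bounds the Frobenius error of the estimated projection by
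\begin{equation}\label{eq:old}
O_P(K^{3/2}p^{-1/2}+KT^{-1/2}).
\end{equation}
Their route passes through the loadings. It establishes rates for the estimators of $B$ and $(B'B)^{-1}B'$ (their Theorem 1), shows that the population kernel is unaffected by the noise $(B'B)^{-1}B'u_t$ (their Lemma 1), and then estimates the inverse moments in that kernel. This follows the plan of \citet{fxy}, and we know of no other proof. Our comparison is with the argument as laid out in their main text; we have not consulted their supplement.

Both of those auxiliary results can be avoided. Our proof has three steps.

\smallskip\noindent
Step 1. Compare the estimated and true factors directly, as $T\times K$ matrices with orthonormal columns. Slice moments are Lipschitz functions of such a matrix, with constants free of $K$.

\noindent
Step 2. Show that the slice moments of the true factors converge and nearly commute with $P$.

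\noindent
Step 3. Pass these two properties to the kernel, by closure under sums and products. Together they locate its leading eigenspace.

\smallskip
No expansion of the kernel and no rate for its error is needed. Nor is independence between the factors and the idiosyncratic errors, on which the invariance result rests. The only outside results used are three classical inequalities, stated in Appendix A.

Several ingredients are known. The comparison in Step 1 is the argument of \citet{yws} for the theorem of \citet{dk}, combined with moment bounds of the kind in \citet{bn02,bn20}; see \citet{fjs} for a related treatment of the factor space. That an eigenspace responds mainly to the off-diagonal block of a perturbation is also classical \citep{dk,stewart}. Our contribution is to organize the whole proof around this block, and to observe that the constant variance condition supplies the integrability it requires.

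Throughout, $p,T\to\infty$, both $K$ and $L$ are known, and $L$ is fixed. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Constants, including the generic $C$, do not depend on $(p,T,K)$. All proofs are in the appendices.

\section{Consistency of the estimated factors}

Write (\ref{eq:x}) as $X=BF'+U$, where $F=(f_1,\ldots,f_T)'$, and set
\[
\widehat\Gamma=X'X/(pT),\qquad \Gamma=FB'BF'/(pT),\qquad S=F'F/T .
\]
Let $\hV=(\widehat v_1,\ldots,\widehat v_K)$ and $V=(v_1,\ldots,v_K)$ hold the $K$ leading orthonormal eigenvectors of $\widehat\Gamma$ and $\Gamma$, with signs chosen so that $\widehat v_j'v_j\ge0$. The principal component estimator is $\widehat F=T^{1/2}\hV$. Its target is
\begin{equation}\label{eq:norm}
F^\circ=T^{1/2}V=FS^{-1/2}R,
\end{equation}
where $R$ is orthogonal. This holds whenever $S$ is invertible, an event whose probability tends to one by (\ref{eq:lln}) below.

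The matrix $F^\circ$ is the version of the factors that meets the identification condition of \citet{lxyy}: its sample second moment is $I_K$, and its loadings have orthogonal columns. If $F$ already meets the condition, then $F^\circ=F$ up to the order and signs of the columns. We treat the condition as a choice of coordinates, as their \S 2 and \S 6 do; see also \citet{bn13} and \citet{juy}. Imposed on a stationary mixing process itself, it would make $f_tf_t'$ periodic, hence constant, and force $K=1$.

\begin{assumption}[Pervasive factors]\label{a1}
$Ef_t=0$, $\var(f_t)=I_K$, and $B$ is nonrandom, with the eigenvalues of $B'B/p$ in a fixed interval $[c_1,c_2]\subset(0,\infty)$.
\end{assumption}

\begin{assumption}[Stationarity and moments]\label{a2}
The process $(f_t,u_t,\epsilon_{t+1})$ is strictly stationary, with strong mixing coefficients $\alpha(k)\le C\rho^k$ for some $\rho\in(0,1)$, and $\epsilon_{t+1}$ is independent of $f_t$. Also, $E\|f_t\|^4\le CK^2$ and $E(\|f_t\|^2\mid y_{t+1})\le CK$.
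\end{assumption}

\begin{assumption}[Idiosyncratic errors]\label{a3}
$Eu_t=0$, $Eu_{it}^4\le C$, $\|\var(u_t)\|\le C$, and $\var(u_s'u_t)\le Cp$ for all $i,s,t$.
\end{assumption}

\begin{assumption}[Number of factors]\label{a4}
$K=o(\min(p,T^{1/2}))$, and at least one of the following holds: (1) $\max_i\|b_i\|\le b$ for a constant $b$; (2) $K^2\log T=o(T)$; (3) $E\|f_t\|^{2q}\le CK^q$ for some fixed $q>2$.
\end{assumption}

With the usual centering and scaling, the hypotheses of \citet[Theorem 2]{lxyy} imply all four assumptions, the last through option (1). That option in fact keeps $K$ bounded, since $c_1pK\le\tr(B'B)\le b^2p$, and so it implies option (2). We include options (2) and (3) to let $K$ diverge.

Let $O$ be an orthogonal matrix minimizing $\|\hV O-V\|_F$. Let $\lambda_1\ge\cdots\ge\lambda_K>\lambda_{K+1}=0$ be the leading eigenvalues of $\Gamma$, and put $\gamma=\min_{j\le K}(\lambda_j-\lambda_{j+1})$.

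\begin{theorem}\label{t1}
Let $\delta=K^{1/2}p^{-1/2}+T^{-1/2}$. Under Assumptions \ref{a1}--\ref{a4},
\[
1)\quad\|\hV O-V\|_F=O_P(\delta),\qquad\qquad 2)\quad\gamma\|\hV-V\|_F=O_P(\delta).
\]
\end{theorem}

Thus the span of the factors is recovered without any separation of eigenvalues, while recovering them one by one costs a factor $1/\gamma$. The loadings and the idiosyncratic errors play no further part in the argument.

\section{Directional regression based on a commutator bound}

\subsection{A commutator bound}

Let $r=K^{1/2}p^{-1/2}+KT^{-1/2}$, which tends to zero. For sequences of $K\times K$ matrices, with $A$ random and $A_0$ nonrandom, write $A\simeq A_0$ if
\[
\|A_0\|=O(1),\qquad \|A-A_0\|=o_P(1),\qquad \|PA-AP\|_F=O_P(r).
\]

\begin{lemma}\label{l1}
1) The relation $\simeq$ is preserved by sums, by products, and by adding to $A$ a matrix of Frobenius norm $O_P(r)$. If $A$ is symmetric and $A\simeq I_K$, then $A^{\pm1/2}\simeq I_K$.

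\noindent
2) Let $A\simeq A_0$, both symmetric. Suppose $A_0$ has column space $\cs$ and its nonzero eigenvalues are at least a constant $c_0>0$. If $\Psi$ holds the $L$ leading orthonormal eigenvectors of $A$, then $\|\Psi\Psi'-P\|_F=O_P(r)$.
\end{lemma}

The lemma asks for a rate only on the commutator. For the rest of the matrix, consistency is enough.

\subsection{Consistency of the estimated directions}

Directional regression relies on the linearity and constant variance conditions:

\smallskip\noindent
(B1) $E(f_t\mid Pf_t)$ is linear in $Pf_t$;\qquad (B2) $\var(f_t\mid Pf_t)$ is nonrandom.

\smallskip\noindent
Fix the number of slices $H$. We take $y_{t+1}$ to have a continuous distribution, so that its quantiles cut the line into intervals $J_1,\ldots,J_H$ of equal probability. With $\mu_h=E(f_t\mid y_{t+1}\in J_h)$ and $\Sigma_h=E(f_tf_t'\mid y_{t+1}\in J_h)$, the sliced kernel is
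\begin{equation}\label{eq:M}
M_{dr}=\frac2H\sum_{h=1}^H(I_K-\Sigma_h)^2+2N^2+2\tr(N)N,\qquad N=\frac1H\sum_{h=1}^H\mu_h\mu_h'.
\end{equation}
Exhaustiveness is a standing assumption in \citet[\S 3]{lxyy}. We keep it, understood uniformly along the sequence: the $L$th largest eigenvalue of $M_{dr}$ is at least a constant $c_0>0$.

Put $z_t=Pf_t$ and $w_t=Qf_t$. These are centered and uncorrelated, so (B1), (B2) and the independence of $\epsilon_{t+1}$ from $f_t$ give
\begin{equation}\label{eq:cond}
E(w_t\mid z_t,y_{t+1})=0,\qquad E(w_tw_t'\mid z_t,y_{t+1})=Q.
\end{equation}
Hence $Q\mu_h=0$ and $Q\Sigma_h=Q$. It follows that $QM_{dr}=0$, so $M_{dr}$ has column space $\cs$, as in \citet{lw}. Moreover $\|\mu_h\|^2\le\|\Sigma_h\|\le H$, because the $\Sigma_h$ average to $I_K$.

In the sample, the slices are cut at the empirical $h/H$ quantiles. Let $D_h$ be the $T\times T$ diagonal matrix indicating which $y_{t+1}$ fall in the $h$th sample slice, and let $\one$ be a vector of ones. For a $T\times K$ matrix $W$, define
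\begin{equation}\label{eq:W}
\mu_h(W)=HT^{-1/2}W'D_h\one,\qquad \Sigma_h(W)=HW'D_hW,
\end{equation}
and let $M(W)$ be (\ref{eq:M}) evaluated at these moments. The estimator of \citet{lxyy} is the projection $\hP=\sum_{l\le L}\widehat\phi_l\widehat\phi_l'$ onto the $L$ leading eigenvectors of $\widehat M_{dr}=M(\hV)$. Its analysis requires only the slice moments of the true factors,
\[
s_h=(H/T)F'D_h\one,\qquad S_h=(H/T)F'D_hF.
\]

\begin{lemma}\label{l2}
Under Assumptions \ref{a1}--\ref{a2}, (B1) and (B2), both $\|s_h-\mu_h\|$ and $\|QS_hP\|_F$ are $O_P(KT^{-1/2})$. If Assumption \ref{a4} also holds, then $S_h\simeq\Sigma_h$ and $S\simeq I_K$.
\end{lemma}

In the coordinates (\ref{eq:norm}), the central subspace is $R'S^{1/2}\cs$. Let $P^\circ$ be the projection onto it. This is the target in \citet{lxyy}, and it equals $P$ when $F^\circ=F$.

\begin{theorem}\label{t2}
Under Assumptions \ref{a1}--\ref{a4}, (B1) and (B2),
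\begin{itemize}
\item[1)] $\|O'\hP O-P^\circ\|_F=O_P(K^{1/2}p^{-1/2}+KT^{-1/2})$;
\item[2)] if $1/\gamma=O_P(K)$, then also $\|\hP-P^\circ\|_F=O_P(K^{3/2}p^{-1/2}+KT^{-1/2})$.
\end{itemize}
\end{theorem}

Statement 1) is the theorem of \citet{lxyy}, with a smaller first term, once the two projections are expressed in the same coordinates. The rotation $O$ has no effect on the forecasting indices. Indeed, statement 1) and Theorem \ref{t1} give $\|\hV\hP\hV'-VP^\circ V'\|_F=O_P(r)$, which compares the spans of the estimated and true index series in $\mathbb R^T$ and involves no alignment.

Statement 2) gives exactly (\ref{eq:old}) when only signs are aligned. For fixed $K$, its condition says that the eigenvalues, which \citet{lxyy} require to be distinct, remain separated in the limit. For growing $K$, it says that no spacing is of smaller order than the average spacing.

\section{Examining the conditions}

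One may ask whether the condition on $\gamma$ can be deleted, or whether option (1) of Assumption \ref{a4} can be weakened to a bound on the entries of $B$. The answer to both is no. This section is not used in the proof of Theorem \ref{t2}.

\begin{proposition}\label{p1}
There are models satisfying (B1), (B2), exhaustiveness and Assumptions \ref{a1}--\ref{a3}, with $\{f_t\}$, $\{u_t\}$ and $\{\epsilon_{t+1}\}$ independent and $K=o(\min(p^{1/3},T^{1/2}))$, of each of the following kinds:
\begin{itemize}
\item[1)] $K=2$, $\max_i\|b_i\|$ is bounded, and $B'B$ is diagonal with distinct entries, but $\|\hP-P^\circ\|_F$ does not tend to zero in probability;
\item[2)] the entries of $B$ are bounded and $U=0$, but $\|O'\hP O-P^\circ\|_F$ does not tend to zero in probability. Here $K$ may be any sequence with $K^2/T\to0$ and $K^2\log T/T\to\infty$.
\end{itemize}
\end{proposition}

The errors in both models also satisfy the stronger Assumption 3(1)--(3) of \citet{lxyy}. By statement 1), the bound (\ref{eq:old}) is false if it is read with neither a rotation nor a quantitative separation. By statement 2), the logarithm in option (2) cannot be removed when the factors have only four bounded moments.

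\appendix
\section{Proofs of the theorems and lemmas}

We use three classical facts. The ordered eigenvalues of symmetric matrices $A$ and $A_0$ differ by at most $\|A-A_0\|$ in the maximum norm (Weyl's inequality), and by at most $\|A-A_0\|_F$ in the Euclidean norm \citep{hw}. If $\xi$ and $\eta$ are real random variables whose $\sigma$-fields have strong mixing coefficient $\alpha$, then $|\cov(\xi,\eta)|\le8\alpha^{1-2/q}\|\xi\|_q\|\eta\|_q$ for $q>2$ (\citealp{dav}; \citealp[Corollary A.2]{hh}). Here and below, $\|\xi\|_q=(E\|\xi\|_F^q)^{1/q}$.

\subsection{Sample averages}

Let $\xi_t$ be a vector-valued function of $(f_t,u_t,\epsilon_{t+1})$, with sample mean $\bar\xi$; matrices are treated as vectors. Apply the covariance inequality to $v'\xi_t$ and average over $v\sim N(0,I)$. By Jensen's inequality the average of $\|v'\xi_t\|_q^2$ is at most $C\|\xi_t\|_q^2$. For fixed $q>2$ this gives the known dimension-free bounds \citep[cf.][]{dp}
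\begin{equation}\label{eq:cov}
|\tr\cov(\xi_t,\xi_{t+k})|\le C\rho^{k(1-2/q)}\|\xi_t\|_q^2,\qquad
E\|\bar\xi-E\xi_t\|_F^2\le C\|\xi_t\|_q^2/T,
\end{equation}
the second by summing the first over lags.

Under Assumption \ref{a4}, for a nonrandom interval $J$, possibly the whole line,
\begin{equation}\label{eq:lln}
\|\bar\xi-E\xi_t\|_F=o_P(1)\qquad\text{for }\ \xi_t=f_tf_t'1\{y_{t+1}\in J\}.
\end{equation}
Under option (3), this is immediate from (\ref{eq:cov}). Otherwise option (2) holds, and we split $\xi_t$ according to whether $\|f_t\|^2>T$. The large part has expected norm at most $E\|f_t\|^4/T\to0$. For the other part, Cauchy--Schwarz and (\ref{eq:cov}) bound the trace of the lag-$k$ covariance by $C\min(K^2,T^2\rho^{k/2})$. Its sample mean therefore has total variance $O(K^2\log T/T)\to0$.

\subsection{Proof of Theorem \ref{t1}}

By (\ref{eq:lln}), $\|S-I_K\|=o_P(1)$, so $\|F\|=O_P(T^{1/2})$ and $\lambda_K\ge c_1-o_P(1)$. By (\ref{eq:cov}) with $q=4$, we have $|Eu_s'u_t|\le Cp\rho^{|s-t|/2}$. Thus
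\[
E\|U'U\|_F^2\le C(pT^2+p^2T),\qquad E\|B'U\|_F^2=T\tr\{B'\var(u_t)B\}\le CKpT,
\]
and $\varepsilon:=\|\widehat\Gamma-\Gamma\|_F\le(2\|F\|\|B'U\|_F+\|U'U\|_F)/(pT)=O_P(\delta)$.

Let $\Lambda$ and $\widehat\Lambda$ be the diagonal matrices of the $K$ leading eigenvalues of $\Gamma$ and $\widehat\Gamma$. By the Hoffman--Wielandt inequality, the residual
\[
\Delta=\Gamma\hV-\hV\Lambda=(\Gamma-\widehat\Gamma)\hV+\hV(\widehat\Lambda-\Lambda)
\]
satisfies $\|\Delta\|_F\le2\varepsilon$. Let $\sigma_j\in[0,1]$ be the singular values of $\hV'V$. Since $(I_T-VV')\Delta=-(I_T-VV')\hV\Lambda$,
\[
\|\hV O-V\|_F^2=2\sum_j(1-\sigma_j)\le2\sum_j(1-\sigma_j^2)=2\|(I_T-VV')\hV\|_F^2\le8\varepsilon^2/\lambda_K^2 .
\]
This proves 1). The $j$th column of $\Delta$ is $(\Gamma-\lambda_jI_T)\widehat v_j$. Its squared norm is at least $\gamma^2\{1-(v_j'\widehat v_j)^2\}\ge\gamma^2\|\widehat v_j-v_j\|^2/2$, and summing over $j$ proves 2). \qed

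\subsection{Proof of Lemma \ref{l1}}

1) The seminorm $|A|_P=\|PA-AP\|_F$ satisfies $|A|_P\le2\|A\|_F$ and the product rule
\[
|A_1A_2|_P\le|A_1|_P\|A_2\|+\|A_1\|\,|A_2|_P .
\]
This gives the closure properties. If $\|A-I_K\|\le1/2$, the binomial series for $A^{\pm1/2}$, whose coefficients are at most one in modulus, gives $|A^{\pm1/2}|_P\le\sum_nn2^{1-n}|A|_P=4|A|_P$ and $\|A^{\pm1/2}-I_K\|\le2\|A-I_K\|$.

2) With probability tending to one, $\|A-A_0\|\le c_0/4$. Then $A\Psi=\Psi\Theta$, where $\Theta$ is diagonal with entries at least $3c_0/4$ by Weyl's inequality. As $QA_0=0$,
\[
Q\Psi\Theta=QAP\Psi+Q(A-A_0)Q\Psi .
\]
Hence $(c_0/2)\|Q\Psi\|_F\le\|QAP\|_F\le|A|_P$. Finally, $\|\Psi\Psi'-P\|_F^2=2\|Q\Psi\|_F^2$. \qed

\subsection{Proof of Lemma \ref{l2}}

We first replace the sample slices by the $J_h$. Let $\tau_t$ be the distribution function of the target evaluated at $y_{t+1}$, so that $\tau_t$ is uniform. For $a>0$, apply (\ref{eq:cov}) and Chebyshev's inequality to the indicators of $\{\tau_t\le h/H\pm aT^{-1/2}\}$. Outside an event of probability $C/a^2$, every empirical cut point is within $aT^{-1/2}$ of its population value on the $\tau$ scale. Only observations with $\min_h|\tau_t-h/H|\le aT^{-1/2}$ can then change slice. Conditioning on $y_{t+1}$ shows that $T^{-1}\sum(1+\|f_t\|^2)$, summed over these observations, has expectation at most $CaKT^{-1/2}$. The replacement thus changes $s_h$ and $S_h$ by $O_P(KT^{-1/2})$ in Frobenius norm.

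After the replacement, the bound on $s_h$ is (\ref{eq:cov}) with $q=4$. The matrix $QS_hP$ becomes the sample mean of $Hw_tz_t'1\{y_{t+1}\in J_h\}$, which is centered by (\ref{eq:cond}). Also by (\ref{eq:cond}), $E(\|w_t\|^2\mid z_t)\le K$, so H\"older's inequality gives
\begin{align*}
E(\|w_t\|\|z_t\|)^{8/3}&\le\{E(\|w_t\|^2\|z_t\|^4)\}^{2/3}(E\|w_t\|^4)^{1/3}\\
&\le(CK^3)^{2/3}(CK^2)^{1/3}=CK^{8/3}.
\end{align*}
Now (\ref{eq:cov}) with $q=8/3$ gives the bound on $QS_hP$.

By symmetry, $|S_h|_P=2^{1/2}\|QS_hP\|_F$. With (\ref{eq:lln}), this shows that $S_h\simeq\Sigma_h$. Averaging over $h$ gives $S\simeq I_K$. \qed

\subsection{Proof of Theorem \ref{t2}}

Put $W=\hV OR'$ and $W_0=VR'=T^{-1/2}FS^{-1/2}$. Both have orthonormal columns, and $\|W-W_0\|_F=O_P(r)$ by Theorem \ref{t1}. Since $\|D_h\|\le1$, the maps (\ref{eq:W}) are $2H$-Lipschitz on such matrices in Frobenius norm. With remainders in that norm, Lemma \ref{l2} therefore gives
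\[
\Sigma_h(W)=S^{-1/2}S_hS^{-1/2}+O_P(r),\qquad \mu_h(W)=S^{-1/2}\mu_h+O_P(r).
\]
The matrix $\mu_h\mu_h'$ commutes with $P$. By Lemmas \ref{l1} and \ref{l2},
\[
\Sigma_h(W)\simeq\Sigma_h,\qquad \mu_h(W)\mu_h(W)'\simeq\mu_h\mu_h',\qquad \|\mu_h(W)\|^2I_K\simeq\|\mu_h\|^2I_K .
\]
The kernel (\ref{eq:M}) is a fixed polynomial in these matrices, so $M(W)\simeq M_{dr}$. Likewise, $S^{1/2}PS^{1/2}\simeq P$.

By (\ref{eq:W}), $M(W)=RO'\widehat M_{dr}OR'$, so the projection onto its $L$ leading eigenvectors is $RO'\hP OR'$. The corresponding projection for $S^{1/2}PS^{1/2}$ is $RP^\circ R'$. By Lemma \ref{l1}, both are within $O_P(r)$ of $P$, which proves 1).

If $1/\gamma=O_P(K)$, Theorem \ref{t1} gives $\|O-I_K\|_F=\|\hV O-\hV\|_F=O_P(K\delta)$. As $\|\hP-O'\hP O\|_F\le2\|O-I_K\|_F$ and $r\le K\delta=K^{3/2}p^{-1/2}+KT^{-1/2}$, statement 2) follows. \qed

\section{Proof of Proposition \ref{p1}}

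In both models, $f_{1t}$ is standard normal and independent of the other coordinates of $f_t$. We take $H=2$ and $y_{t+1}=\operatorname{sign}(f_{1t})+\epsilon_{t+1}$, with independent errors uniform on $(-1,1)$. Then (B1) and (B2) hold and $E(\|f_t\|^2\mid y_{t+1})=K$. With $e_1$ the first coordinate vector, $P=e_1e_1'$, $\mu_h=\pm(2/\pi)^{1/2}e_1$, $\Sigma_h=I_K$ and $M_{dr}=(16/\pi^2)P$.

\medskip\noindent
1) For even $p$, let $G$ be a $p\times2$ matrix with orthonormal columns and entries $\pm p^{-1/2}$. Take $B=G\diag(p+1,p)^{1/2}$, and draw $f_t\sim N(0,I_2)$ and $u_t\sim N(0,I_p+G\one\one'G')$, all independently. Then
\[
\var(x_t)=I_p+G(pI_2+A)G',\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Its two leading eigenvalues are distinct and equal $p+O(1)$. Their eigenvectors are the columns of $GZ$, where $Z$ holds the ordered eigenvectors of $A$. For fixed $p$ and $T\to\infty$, the law of large numbers shows that, up to signs, $S^{-1/2}R\to I_2$ and $\hV'V\to Z'+O(1/p)$. Let $T$ grow sufficiently fast with $p$. Then $P^\circ\to e_1e_1'$ and, up to signs, $O\to Z'$ in probability. By statement 1) of Theorem \ref{t2}, $\hP_{11}\to Z_{11}^2=(5+\sqrt5)/10<1$.

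\medskip\noindent
2) Take $U=0$, $p\ge K^4$, and any $B$ with bounded entries satisfying Assumption \ref{a1}. Let $\ell=\lfloor(\log T)/2\rfloor$ and $\beta=(T/\ell)^{1/4}$. Draw independent $\zeta_t\sim N(0,I_K)$, and mark each integer time independently with probability $1/T$. Set
\[
f_t=\begin{cases}P\zeta_t+aQ\zeta_t,&\text{if $(t-\ell,t]$ contains no mark},\\
P\zeta_s+a\beta Q\zeta_s,&\text{if $s$ is the last mark in $(t-\ell,t]$},\end{cases}
\]
where $a>0$ makes $\var(f_t)=I_K$. The second case has probability at most $\ell/T$, so $a\to1$ and $E\|f_t\|^4\le CK^2$. Deleting the marks at times $t\le0$ makes $(f_t)_{t\ge k}$ independent of the past. It alters that sequence with probability at most $\ell/T\le e^{-\ell}$, and never if $k\ge\ell$. Hence $\alpha(k)\le2e^{-k}$.

With probability tending to $1/e$, the sample consists of one full run of $\ell$ equal factors, starting at some $s$, and $T-\ell$ observations of the first type. Condition on this event. The latter observations are independent Gaussian vectors, and they alone give $\lambda_{\min}(S)\ge1-o_P(1)$. For $v=w_s/\|w_s\|$, they contribute $O_P(1)$ to $v'Sv$. The run contributes $\ell\|w_s\|^2/T$, which is of order $K(\ell/T)^{1/2}\to\infty$. Since the sample median is $O_P(T^{-1/2})$, the run lies in a single slice with probability tending to one. The two ratios $v'S_hv/v'Sv$ therefore tend to $2$ and $0$. They are the Rayleigh quotients of $\Sigma_h(W_0)$ at $S^{1/2}v$, so by (\ref{eq:M}) the largest eigenvalue of $M(W_0)$ is at least $2-o_P(1)$.

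As $U=0$, we have $W=W_0$, and the true direction in these coordinates is $\psi=S^{1/2}e_1/S_{11}^{1/2}$. The first assertion of Lemma \ref{l2} gives $\|s_h-\mu_h\|+\|QS_he_1\|=o_P(1)$. The second, applied to the first factor alone, gives $(S_h)_{11}\to1$. Thus $\|\{I_K-\Sigma_h(W_0)\}\psi\|=\|S^{-1/2}(S-S_h)e_1\|/S_{11}^{1/2}=o_P(1)$ and $\|\mu_h(W_0)\|^2\le2/\pi+o_P(1)$. It follows that $\psi'M(W_0)\psi\le16/\pi^2+o_P(1)$. Since $M(W_0)$ is positive semidefinite, the squared cosine between $\psi$ and its leading eigenvector is at most $8/\pi^2+o_P(1)$, and $8/\pi^2<1$. \qed

\begin{thebibliography}{99}
\bibitem[Bai and Ng(2002)]{bn02} Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70, 191--221.
\bibitem[Bai and Ng(2013)]{bn13} Bai, J. and Ng, S. (2013). Principal components estimation and identification of static factors. \emph{J. Econometrics} 176, 18--29.
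\bibitem[Bai and Ng(2020)]{bn20} Bai, J. and Ng, S. (2020). Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.
\bibitem[Davis and Kahan(1970)]{dk} Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1--46.
\bibitem[Davydov(1968)]{dav} Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.
\bibitem[Dehling and Philipp(1982)]{dp} Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10, 689--701.
\bibitem[Fan et~al.(2019)]{fjs} Fan, J., Jiang, B. and Sun, Q. (2019). Bayesian factor-adjusted sparse regression. arXiv:1903.09741.
\bibitem[Fan et~al.(2017)]{fxy} Fan, J., Xue, L. and Yao, J. (2017). Sufficient forecasting using factor models. \emph{J. Econometrics} 201, 292--306.
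\bibitem[Hall and Heyde(1980)]{hh} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Hoffman and Wielandt(1953)]{hw} Hoffman, A. J. and Wielandt, H. W. (1953). The variation of the spectrum of a normal matrix. \emph{Duke Math. J.} 20, 37--39.
\bibitem[Jiang et~al.(2023)]{juy} Jiang, P., Uematsu, Y. and Yamagata, T. (2023). Revisiting asymptotic theory for principal component estimators of approximate factor models. arXiv:2311.00625.
\bibitem[Li and Wang(2007)]{lw} Li, B. and Wang, S. (2007). On directional regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 102, 997--1008.
\bibitem[Li(1991)]{li} Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.
\bibitem[Luo et~al.(2022)]{lxyy} Luo, W., Xue, L., Yao, J. and Yu, X. (2022). Inverse moment methods for sufficient forecasting using high-dimensional predictors. \emph{Biometrika} 109, 473--487. arXiv:1705.00395.
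\bibitem[Stewart(1973)]{stewart} Stewart, G. W. (1973). Error and perturbation bounds for subspaces associated with certain eigenvalue problems. \emph{SIAM Rev.} 15, 727--764.
\bibitem[Stock and Watson(2002)]{sw} Stock, J. H. and Watson, M. W. (2002). Forecasting using principal components from a large number of predictors. \emph{J. Amer. Statist. Assoc.} 97, 1167--1179.
\bibitem[Yu et~al.(2022)]{yyx} Yu, X., Yao, J. and Xue, L. (2022). Nonparametric estimation and conformal inference of the sufficient forecasting with a diverging number of factors. \emph{J. Bus. Econom. Statist.} 40, 342--354.
\bibitem[Yu et~al.(2015)]{yws} Yu, Y., Wang, T. and Samworth, R. J. (2015). A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 315--323.
\end{thebibliography}
\end{document}
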